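\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}

\title[Volume growth of directed graphs]{Volume growth of directed graphs under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Non-negative Ollivier curvature is known to force polynomial volume growth for random walks whose steps are edges and can be undone.
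We study what survives without this assumption.
For stationary measures we prove a polynomial bound of Bishop type on every directed graph.
It follows that Eulerian directed graphs of bounded degree and non-negative curvature have polynomial growth, and that the spectral gap of the Chung Laplacian is exponentially small in the entropy of the Perron measure.
For the counting measure we show that, when in- and out-degrees are bounded, a ball of radius $R$ has at most $\exp(C\sqrt{R\log R})$ vertices.
This bound remains valid for walks that may jump over edges, and we construct such a walk which attains it.
\end{abstract}

\maketitle

\section{Introduction}

The volume comparison theorem of Bishop is among the first consequences of a lower Ricci curvature bound.
Ollivier \cite{O1} has defined the Ricci curvature of a metric space equipped with a random walk, and has asked whether it admits a theorem of this kind (see Problem L in \cite{O2}).
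For undirected graphs, where the curvature is usually taken in the form of Lin-Lu-Yau \cite{LLY}, an answer has been found only recently.
After the works \cite{S}, \cite{BHM}, \cite{Z},
Bai-Cheng-Hua \cite{BCH} have proved that graphs of bounded degree and non-negative curvature have polynomial growth (see also \cite{SG} on the sharp exponent).
A proof for reversible Markov chains has been announced by Brena-Hutchcroft-M\"unch (see the account in \cite{DLZ}).
The most general result so far is due to Ding-Liu-Zhou \cite{DLZ}.
It covers weakly reversible chains, for which every transition is an edge of an undirected graph.

Much less is known for directed graphs.
Yamada \cite{Y} has defined their Ricci curvature by means of the walk along outgoing edges.
Ozawa-Sakurai-Yamada \cite{OSY} have used instead the mean transition probability kernel of Chung \cite{C}.
They have obtained a Laplacian comparison and a volume comparison of Bishop type for the Perron measure, which under non-negative curvature is exponential in the radius.
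M\"unch-Salez \cite{MS} have shown that non-negatively curved chains expand poorly, with no symmetry assumption on their support.

This paper addresses the following question:
How fast can balls grow under non-negative curvature if the steps of the walk cannot be undone?
The arguments of \cite{BCH}, \cite{DLZ} rest on the boundedness of the Laplacian of distance functions.
This fails for directed graphs, where one step may reduce the distance from a base point by an arbitrary amount.
The conclusion fails as well (see Example \ref{ex:tree}).

Our setting contains all those mentioned above (more precisely, see Sections \ref{sec:prelim} and \ref{sec:ricci}).
Let $(V,E)$ be a directed graph with non-symmetric distance $d$, and let $p\in(0,1]$.
A Markov kernel $Q$ on $V$ is called \textit{$p$-admissible} if
\begin{equation*}
Q(y,z)\geq p \quad \text{for every edge } y\to z,
\end{equation*}
and if each $Q(y,\cdot)$ is supported on finitely many vertices at finite distance from $y$.
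As in \cite{O1} and \cite{OSY}, the walk may also make moves that are not edges.
If it has no such moves other than staying in place, we call $Q$ a \textit{nearest neighbor kernel}.
We denote by $\kappa$ the Ricci curvature of $Q$, and by $\LL:=I-Q$ its Laplacian.
For $x\in V$ we set
\begin{equation*}
\rho_x:=d(x,\cdot),\quad B_R(x):=\{y\in V\mid \rho_x(y)\leq R\},\quad \HH_x:=\LL\rho_x(x).
\end{equation*}
The number $\HH_x$ is the asymptotic mean curvature of \cite{OSY}.
For nearest neighbor kernels we always have $\HH_x\geq -1$.

\subsection{Main results and organization}
In Section \ref{sec:prelim} we fix notation.
In Section \ref{sec:ricci} we recall the Ricci curvature and its relation with the Laplacian.
Section \ref{sec:examples} contains examples that delimit what can be true.

In Section \ref{sec:comparison} we prove our volume comparisons.
We first show that the defect in the Laplacian comparison of \cite{OSY} controls the number of vertices, through an inequality which is an equality on oriented lattices (see Theorem \ref{thm:counting}).
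The defect is unbounded in general, but its average with respect to a stationary measure is bounded.
This gives the following comparison of Bishop type:

\begin{thm}\label{thm:stationary}
Let $Q$ be $p$-admissible with $\kappa\geq 0$, and let $x\in V$.
For $\Lambda\leq 0$ we assume $\HH_x\geq \Lambda$, and we set $N:=(1-\Lambda)/p$.
Then for every stationary measure $m$ and every integer $R\geq 0$,
\begin{equation}\label{eq:stationary}
m(B_R(x))\leq e^N\left(1+\frac{R}{N}\right)^{N}\max_{y\in B_R(x)}m(y).
\end{equation}
In particular, if an Eulerian directed graph has out-degrees at most $D$ and its simple random walk satisfies $\kappa\geq 0$, then
\begin{equation}\label{eq:euler}
|B_R(x)|\leq D\,e^{2D}\left(1+\frac{R}{2D}\right)^{2D}.
\end{equation}
\end{thm}

No reversibility, no bound on in-degrees, and no bound on the lengths of return paths is assumed in \eqref{eq:stationary}.
The maximum cannot be replaced with $m(x)$ (see Example \ref{ex:biased}).

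For the counting measure the answer is different.
The growth can be exponential when in-degrees are unbounded.
Otherwise we have the following:

\begin{thm}\label{thm:subexp}
Let $Q,x,\Lambda,N$ be as in Theorem \ref{thm:stationary}.
For $D\geq 1$ we assume that for every $z\in V$ there are at most $D$ vertices $y\neq z$ with $Q(y,z)>0$.
Then for every integer $R\geq 1$,
\begin{equation}\label{eq:subexp}
\log|B_R(x)|\leq 2\sqrt{\frac{\log(D+1)}{p}}\,\sqrt{R\log(R+1)}+N\log(R+1)+1.
\end{equation}
\end{thm}

Thus every directed graph of bounded in- and out-degree with non-negative curvature in the sense of \cite{Y} has subexponential growth.
To our knowledge, no bound better than exponential was available for this class.

In Section \ref{sec:intermediate} we show that the order in \eqref{eq:subexp} is optimal, including the logarithm.

\begin{thm}\label{thm:example}
There exist a connected undirected graph of degree at most $8$, a vertex $o$, a constant $c>0$, and a $(1/45)$-admissible kernel $Q$ with the following properties:
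\begin{enumerate}
\item the Wasserstein distance between $Q(y,\cdot)$ and $Q(z,\cdot)$ is at most $1$ for all adjacent $y,z$; in particular, $\kappa\geq 0$;
\item $\HH_o\geq -1$, every row of $Q$ has at most $11$ non-zero entries, and every column has at most $33$;
\item $\log|B_R(o)|\geq c\sqrt{R\log R}$ for all $R\geq 2$.
\end{enumerate}
\end{thm}

Hence in the original setting of Ollivier, non-negative curvature and bounded degrees do not imply polynomial growth, and the largest possible order of $\log |B_R|$ is exactly $\sqrt{R\log R}$.
We emphasize that the walk in Theorem \ref{thm:example} makes long jumps.
For nearest neighbor kernels we obtain polynomial growth in the Eulerian case, and also when transitive triangles have short return paths (see Theorem \ref{thm:triangle}).
We have not been able to decide whether it holds for all nearest neighbor kernels of bounded in- and out-degree.

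In Section \ref{sec:chung} we turn to the Chung Laplacian of a finite, strongly connected, weighted directed graph.
Let $P$ be the transition probability kernel, $\mm$ the Perron measure, and $\Ent(\mm)$ its Shannon entropy.
Let $\lambda_1$ be the first non-zero eigenvalue of the Chung Laplacian, and $\II$ the Cheeger constant.

\begin{thm}\label{thm:spectral}
We assume that $P$ is $p$-admissible and satisfies $\kappa\geq 0$.
Then for $h:=p\Ent(\mm)/2$ we have
\begin{equation*}
\frac{\lambda_1}{2}\leq \II\leq 7(1+h)e^{-h}.
\end{equation*}
\end{thm}

For fixed $p$, the estimate of M\"unch-Salez \cite{MS} for such chains, combined with the trivial volume bound, gives a decay of order $h^{-1/2}$.
Directed cycles show that the decay cannot be faster than $e^{-2h}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Directed graphs}
Let $(V,E)$ be a directed graph without loops or multiple edges, where $V$ is finite or countable.
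We write $y\to z$ if $(y,z)\in E$, and we regard an undirected edge as a pair of opposite edges.
The distance $d(y,z)\in[0,\infty]$ is the least length of a directed path from $y$ to $z$.
For $x\in V$ we set
\begin{equation*}
V_x:=\{y\in V\mid \rho_x(y)<\infty\}.
\end{equation*}
The graph is \textit{strongly connected} if $V_x=V$ for all $x$.
It is \textit{Eulerian} if at every vertex the in-degree and the out-degree are equal, finite and positive.

A function $f:V_x\to\mathbb{R}$ is \textit{$1$-Lipschitz} if $f(z)\leq f(y)+1$ for every edge $y\to z$ in $V_x$.
In this case $f(z)-f(y)\leq d(y,z)$ for all $y,z\in V_x$.
The function $\rho_x$ is $1$-Lipschitz.

\subsection{Laplacian}
Let $Q$ be a $p$-admissible kernel.
All out-degrees are then at most $1/p$, so balls are finite.
For $y\in V_x$ the measure $Q(y,\cdot)$ is supported in $V_x$.
Hence the \textit{Laplacian}
\begin{equation*}
\LL f(y):=\sum_{z}Q(y,z)(f(y)-f(z))
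\end{equation*}
acts on functions on $V_x$.
A function $m:V\to(0,\infty)$ is a \textit{stationary measure} if $\sum_y m(y)Q(y,z)=m(z)$ for all $z$.
For a finitely supported probability measure $\sigma$ we set $\Ent(\sigma):=-\sum_y\sigma(y)\log\sigma(y)$.
Note that
\begin{equation}\label{eq:minent}
\Ent(\sigma)\geq -\log\max_y\sigma(y).
\end{equation}

The main example comes from an edge weight $\mu$, with $\mu_{yz}>0$ if and only if $y\to z$.
The \textit{transition probability kernel}
\begin{equation*}
P(y,z):=\frac{\mu_{yz}}{\sum_w\mu_{yw}}
\end{equation*}
is a nearest neighbor kernel.
When all weights are $1$, it is the \textit{simple random walk}.
On an Eulerian graph the out-degree is a stationary measure for this walk.

If the graph is finite and strongly connected, then $P$ has a unique stationary probability measure $\mm$, called the \textit{Perron measure}.
Following \cite{C}, \cite{OSY}, we set
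\begin{equation*}
\mm_{yz}:=\frac{\mm(y)P(y,z)+\mm(z)P(z,y)}{2},\quad \mathcal{P}(y,z):=\frac{\mm_{yz}}{\mm(y)}.
\end{equation*}
The kernel $\mathcal{P}$ is the \textit{mean transition probability kernel}, and $I-\mathcal{P}$ is the \textit{Chung Laplacian}.

\subsection{Optimal transport theory}
For finitely supported probability measures $\nu_0,\nu_1$, the \textit{Wasserstein distance} is
\begin{equation*}
W(\nu_0,\nu_1):=\inf_{\pi}\sum_{u,v}d(u,v)\pi(u,v),
\end{equation*}
where $\pi$ runs over all couplings of $(\nu_0,\nu_1)$.
If two functions $g_0,g_1$ satisfy $g_1(v)-g_0(u)\leq d(u,v)$ for all $u$ in the support of $\nu_0$ and all $v$ in that of $\nu_1$, then integration against a coupling gives
\begin{equation}\label{eq:weak}
W(\nu_0,\nu_1)\geq \int g_1\,d\nu_1-\int g_0\,d\nu_0.
\end{equation}
On a finite, strongly connected graph, $W(\nu_0,\nu_1)$ equals the supremum of $\int f\,d\nu_1-\int f\,d\nu_0$ over $1$-Lipschitz functions $f$ (see Subsection 2.3 in \cite{OSY}).
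We need this duality only in Lemma \ref{lem:lazy}.

\section{Ricci curvature}\label{sec:ricci}
From now on $Q$ denotes a $p$-admissible kernel.

\subsection{Definition of Ricci curvature}
For $\epsilon\in[0,1]$ we set $\nu^\epsilon_y:=(1-\epsilon)\mathbf{1}_{\{y\}}+\epsilon\,Q(y,\cdot)$.
Mixing couplings shows that $W(\nu^\epsilon_y,\nu^\epsilon_z)$ is convex in $\epsilon$.
For an edge $y\to z$ it equals $1$ at $\epsilon=0$, so the quotient below is non-increasing in $\epsilon$.

\begin{defi}
The \textit{Ricci curvature} of an edge $y\to z$ is
\begin{equation*}
\kappa(y,z):=\lim_{\epsilon\to0}\frac{1-W(\nu^\epsilon_y,\nu^\epsilon_z)}{\epsilon}.
\end{equation*}
We write $\kappa\geq K$ if $\kappa(y,z)\geq K$ for all edges.
\end{defi}

By the monotonicity,
\begin{equation}\label{eq:ollivier}
\kappa(y,z)\geq 1-W(Q(y,\cdot),Q(z,\cdot)),
\end{equation}
and the right hand side is the curvature of \cite{O1}.

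\begin{rem}
For $Q=P$ we recover the curvature of Yamada \cite{Y}, and for $Q=\mathcal{P}$ that of Ozawa-Sakurai-Yamada \cite{OSY}.
The distance of the underlying undirected graph does not exceed $d$.
Hence if $\mathcal{P}$ satisfies $\kappa\geq0$, then it is also non-negatively curved as a reversible chain on that graph, and \cite{DLZ} applies.
There is no such reduction for $P$.
\end{rem}

\subsection{Ricci curvature and Laplacian}
The following is the elementary half of the limit-free formula of M\"unch-Wojciechowski \cite{MW} (cf. Theorem 3.10 in \cite{OSY}):

\begin{lem}\label{lem:test}
Let $y\to z$ be an edge in $V_x$, and let $f:V_x\to\mathbb{R}$ be $1$-Lipschitz with $f(z)=f(y)+1$.
Then $\LL f(z)\geq \LL f(y)+\kappa(y,z)$.
\end{lem}
\begin{proof}
We have $\int f\,d\nu^\epsilon_y=f(y)-\epsilon\LL f(y)$.
Thus \eqref{eq:weak} with $g_0=g_1=f$ gives
$W(\nu^\epsilon_y,\nu^\epsilon_z)\geq 1-\epsilon(\LL f(z)-\LL f(y))$.
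We let $\epsilon\to0$.
\end{proof}

We will also need a version in which large differences are cut off.
For $\theta\geq1$ we define
\begin{equation*}
\LL^\theta f(y):=\sum_{u}Q(y,u)\min\{f(y)-f(u),\theta\}.
\end{equation*}

\begin{lem}\label{lem:trunc}
Let $Q$ be a nearest neighbor kernel, and let $y,z,f$ be as in Lemma \ref{lem:test}.
We assume $d(w,z)\leq\theta$ for every $w$ with $y\to w$ and $z\to w$.
Then $\LL^\theta f(z)\geq \LL^\theta f(y)+\kappa(y,z)$.
\end{lem}
\begin{proof}
We set $g_0:=\max\{f,f(y)-\theta\}$ and $g_1:=\max\{f,f(z)-\theta\}$.
Then
\begin{equation*}
\int g_1\,d\nu^\epsilon_z-\int g_0\,d\nu^\epsilon_y=1-\epsilon\,(\LL^\theta f(z)-\LL^\theta f(y)).
\end{equation*}
By \eqref{eq:weak}, it is enough to check $g_1(v)-g_0(u)\leq d(u,v)$ for $u$ in the support of $\nu^\epsilon_y$ and $v$ in that of $\nu^\epsilon_z$.
This is clear if $g_1(v)=f(v)$.
Otherwise $d(v,z)\geq f(z)-f(v)>\theta$.
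Then $v$ is neither $y$, nor $z$, nor a common out-neighbor of them, and so $u\neq v$.
Therefore
\begin{equation*}
g_1(v)-g_0(u)\leq (f(z)-\theta)-(f(y)-\theta)=1\leq d(u,v).\qedhere
\end{equation*}
\end{proof}

\section{Examples}\label{sec:examples}
Several of our kernels are averages of maps.
If the walk moves from $y$ to $\varphi_i(y)$ with probability $a_i$, then using the same index at $y$ and at $z$ gives
\begin{equation}\label{eq:maps}
W(Q(y,\cdot),Q(z,\cdot))\leq\sum_i a_i\,d(\varphi_i(y),\varphi_i(z)).
\end{equation}

We begin with the model space.

\begin{ex}\label{ex:lattice}
Let $V=\mathbb{Z}^D$, with edges $y\to y+e_i$ for $i=1,\dots,D$.
The simple random walk is $(1/D)$-admissible.
It is an average of translations, so $\kappa\geq0$ by \eqref{eq:ollivier} and \eqref{eq:maps}.
We have $V_0=\mathbb{Z}_{\geq0}^D$, $\rho_0(y)=y_1+\dots+y_D$, and $\LL\rho_0=-1$ on $V_0$.
The quotients $(\mathbb{Z}/L\mathbb{Z})^D$ also satisfy $\kappa\geq0$.
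They are strongly connected and Eulerian, and for $L\geq3$ an edge can be undone only in $L-1$ steps.
\end{ex}

The next example shows that the stationary measure of balls can grow exponentially.

\begin{ex}\label{ex:biased}
On the undirected path $\{0,\dots,n\}$, let the walk move from $y$ to $\min\{y+1,n\}$ with probability $2/3$, and to $\max\{y-1,0\}$ with probability $1/3$.
Then $\kappa\geq0$ by \eqref{eq:maps}, and $m(y)=2^y$ is stationary.
\end{ex}

The number of vertices can grow exponentially too, even for a positively curved simple random walk of bounded out-degree.

\begin{ex}\label{ex:tree}
We take the infinite undirected binary tree with root $o$, and add a set $C$ of $37$ new vertices.
We draw an edge from every vertex to every other vertex that lies in $C$, and from every vertex of $C$ to $o$.
This graph is strongly connected, its out-degrees are at most $40$, and $|B_R(o)|\geq2^R$.

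We claim that the simple random walk satisfies $\kappa\geq1/2$.
Let $y\to z$ be an edge.
If $y,z$ are both tree vertices other than $o$, then the mass $37/40$ on $C$ can stay in place, and the rest travels a distance at most $3$.
In all other cases, every out-neighbor $v$ of $z$ lies in $C$ or has depth at most $2$, so that $d(u,v)\leq4$ for all $u\in V$.
Mass $1/40$ can stay in place at each of at least $35$ vertices of $C$, and the remaining $1/8$ travels a distance at most $4$.
The claim follows from \eqref{eq:ollivier}.
\end{ex}

\section{Comparison geometric results}\label{sec:comparison}
Throughout this section we fix $x\in V$, and write $\rho:=\rho_x$.

\subsection{Laplacian comparisons}
For $K\in\mathbb{R}$ we assume $\kappa\geq K$.
Applying Lemma \ref{lem:test} to $\rho$ along a shortest path from $x$, we see that
\begin{equation*}
\delta:=\LL\rho-K\rho-\HH_x\geq0
\end{equation*}
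on $V_x$.
For $Q=\mathcal{P}$ this is the Laplacian comparison of Ozawa-Sakurai-Yamada (see Theorem 1.1 in \cite{OSY}).
We call $\delta$ the \textit{defect}.
The next result says that there are few vertices at which the Laplacian comparison is nearly sharp.

\begin{thm}\label{thm:counting}
We assume $\kappa\geq K$.
Then for every $t\in(0,1)$,
\begin{equation}\label{eq:counting}
\sum_{y\in V_x}(1-t)^{\rho(y)}\,t^{(1+\delta(y))/p}\leq1.
\end{equation}
\end{thm}

In Example \ref{ex:lattice} we have $K=0$, $\delta=0$ and $p=1/D$, so equality holds in \eqref{eq:counting} for every $t$.

For $v,y\in V_x$ we write $v\preceq y$ if $\rho(v)+d(v,y)=\rho(y)$.
This is a partial order with least element $x$.
An edge $v\to w$ in $V_x$ is called \textit{radial} if $\rho(w)=\rho(v)+1$, that is, if $v\preceq w$.
For a finite non-empty $S\subset V_x$ we set
\begin{equation*}
I(S):=\{v\in V_x\mid v\preceq y \text{ for some } y\in S\},\quad f_S:=\rho+\mathbf{1}_{I(S)}.
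\end{equation*}
The function $f_S$ is $1$-Lipschitz.
Indeed, $\rho$ does not increase along a non-radial edge, and $\mathbf{1}_{I(S)}$ does not increase along a radial one.
Moreover, $f_S(w)=f_S(v)+1$ for every radial edge $v\to w$ with $w\in I(S)$.

\begin{lem}\label{lem:splitting}
Let a real number $\Psi(v,S)$ be given for every finite non-empty $S\subset V_x$ and every $v\in I(S)$.
We assume the following:
\begin{enumerate}
\item $\Psi(x,S)\geq0$;
\item $\Psi(w,S)\geq\Psi(v,S)$ for every radial edge $v\to w$ with $w\in I(S)$;
\item $\Psi(v,S')\geq\Psi(v,S)$ whenever $S'\subset S$ and $v\in I(S')$;
\item $\Psi(v,S')\geq\Psi(v,S)+p$ if, in addition to the conditions in $(3)$, there is a radial edge $v\to w$ with $w\in I(S)\setminus I(S')$.
\end{enumerate}
Then for every $t\in(0,1)$ we have
$\sum_{y\in V_x}(1-t)^{\rho(y)}t^{\Psi(y,\{y\})/p}\leq1$.
\end{lem}
\begin{proof}
We show that if $v\preceq y$ for all $y\in S$, then
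\begin{equation}\label{eq:induction}
\sum_{y\in S}(1-t)^{\rho(y)-\rho(v)}\,t^{\Psi(y,\{y\})/p}\leq t^{\Psi(v,S)/p}.
\end{equation}
We argue by induction on $\sum_{y\in S}(1+\rho(y)-\rho(v))$.
For $S=\{v\}$ equality holds.
Otherwise we pick $y_0\in S\setminus\{v\}$, and let $w$ be the vertex following $v$ on a shortest path from $v$ to $y_0$.
Then $v\to w$ is radial and $w\preceq y_0$.
We divide $S$ into
\begin{equation*}
S_+:=\{y\in S\mid w\preceq y\},\quad S_-:=S\setminus S_+.
\end{equation*}

By (2) and (3) we have $\Psi(w,S_+)\geq\Psi(v,S)$.
The induction hypothesis for $(w,S_+)$ shows that $S_+$ contributes at most $(1-t)\,t^{\Psi(v,S)/p}$ to \eqref{eq:induction}.
If $S_-$ is non-empty, then $w\in I(S)\setminus I(S_-)$.
By (4) and the induction hypothesis for $(v,S_-)$, it contributes at most $t\cdot t^{\Psi(v,S)/p}$.
This proves \eqref{eq:induction}.
We finish by taking $v=x$, using (1), and letting $S$ exhaust $V_x$.
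\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counting}]
For $v\in I(S)$ we define
\begin{equation*}
\Psi(v,S):=\delta(v)+\sum_{u\notin I(S)}Q(v,u)=\LL f_S(v)-K\rho(v)-\HH_x.
\end{equation*}
The first expression gives the conditions (1), (3), (4) of Lemma \ref{lem:splitting}, the last of them because $Q(v,w)\geq p$.
The second expression and Lemma \ref{lem:test} give (2).
Since $\Psi(y,\{y\})\leq1+\delta(y)$, we obtain \eqref{eq:counting}.
\end{proof}

\begin{rem}
The proof adapts two ideas from the undirected case.
The division of $S$ is that of Ding-Liu-Zhou (see Proposition 3.1 in \cite{DLZ}).
Bai-Cheng-Hua have perturbed $\rho$ by an indicator function in a similar way (see Lemma 3.2 in \cite{BCH}).
In both papers $\delta$ is at most $2$.
Here it is unbounded, and the rest of this section deals with the vertices where it is large.
\end{rem}

\subsection{Entropy comparisons}
We first rewrite Theorem \ref{thm:counting} in terms of the entropy.

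\begin{prop}\label{prop:entropy}
For $K\geq0$ and $\Lambda\leq0$ we assume $\kappa\geq K$ and $\HH_x\geq\Lambda$, and we set $N:=(1-\Lambda)/p$.
Let $\sigma$ be a finitely supported probability measure on $V_x$ such that
\begin{equation}\label{eq:balance}
\int\LL\rho\,d\sigma\leq0.
\end{equation}
Then $r:=\int\rho\,d\sigma$ satisfies $Kr\leq-\Lambda$, and
\begin{equation*}
\Ent(\sigma)\leq N+N\log\left(1+\frac{r}{N}\right).
\end{equation*}
\end{prop}
\begin{proof}
From \eqref{eq:balance} we get $0\leq\int\delta\,d\sigma\leq-\Lambda-Kr$.
This gives $Kr\leq-\Lambda$ and $\int(1+\delta)/p\,d\sigma\leq N$.
We may assume $r>0$, since otherwise $\Ent(\sigma)=0$.
Let $q(y)$ denote the summand in \eqref{eq:counting}.
By the Jensen inequality,
$\int\log(q/\sigma)\,d\sigma\leq\log\sum_yq(y)\leq0$.
Hence
\begin{equation*}
\Ent(\sigma)\leq-\int\log q\,d\sigma\leq r\log\frac{1}{1-t}+N\log\frac1t.
\end{equation*}
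We choose $t=N/(N+r)$, and use $r\log(1+N/r)\leq N$.
\end{proof}

The condition \eqref{eq:balance} holds for the time averages of the walk.
Thus the walk itself has logarithmic entropy on average, even on a graph like that of Example \ref{ex:tree}.

\begin{cor}
Let $Q$ be a nearest neighbor kernel with $\kappa\geq0$.
For an integer $T\geq1$ we set $\sigma_T:=T^{-1}\sum_{s=0}^{T-1}Q^s(x,\cdot)$.
Then
\begin{equation*}
\Ent(\sigma_T)\leq\frac2p+\frac2p\log\left(1+\frac{pT}{2}\right).
\end{equation*}
\end{cor}
\begin{proof}
A telescoping sum gives $\int\LL\rho\,d\sigma_T=-T^{-1}Q^T\rho(x)\leq0$.
We apply Proposition \ref{prop:entropy} with $\Lambda=-1$ and $r\leq T$.
\end{proof}

On a finite, strongly connected graph, the Perron measure satisfies \eqref{eq:balance} with equality.
Taking $\Lambda=-1$, we obtain the following:

\begin{cor}\label{cor:perron}
On a finite, strongly connected, weighted directed graph, let $P$ be $p$-admissible with $\kappa\geq K\geq0$.
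Then $r:=\int\rho\,d\mm$ satisfies $Kr\leq1$, and
\begin{equation*}
\Ent(\mm)\leq\frac2p+\frac2p\log\left(1+\frac{pr}{2}\right).
\end{equation*}
In particular, if all in- and out-degrees are equal to $D$ and the simple random walk satisfies $\kappa\geq K>0$, then
$|V|\leq e^{2D}\left(1+1/(2DK)\right)^{2D}$.
\end{cor}

\subsection{Volume comparisons for stationary measures}
We next verify \eqref{eq:balance} on balls.
The point is that the walk cannot come down by more than it has climbed.

\begin{lem}\label{lem:flux}
For every stationary measure $m$ and every integer $R\geq0$,
\begin{equation*}
\sum_{y\in B_R(x)}\LL\rho(y)\,m(y)\leq0.
\end{equation*}
\end{lem}
\begin{proof}
Let $g$ be equal to $R+1-\rho$ on $B_R(x)$, and to $0$ elsewhere on $V$.
It has finite support, so the stationarity gives $\sum_{y\in V}\LL g(y)m(y)=0$.
Outside $B_R(x)$ we have $\LL g\leq0$, because $g$ attains its minimum there.
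On $V_x$ we have $g\geq R+1-\rho$, with equality on $B_R(x)$.
Hence $\LL g\leq-\LL\rho$ on $B_R(x)$.
It follows that
\begin{equation*}
0\leq\sum_{y\in B_R(x)}\LL g(y)\,m(y)\leq-\sum_{y\in B_R(x)}\LL\rho(y)\,m(y).\qedhere
\end{equation*}
\end{proof}

We can now prove Theorem \ref{thm:stationary}.

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Let $\sigma$ be the restriction of $m$ to $B_R(x)$, normalized to be a probability measure.
By Lemma \ref{lem:flux} we can apply Proposition \ref{prop:entropy} with $K=0$ and $r\leq R$.
Together with \eqref{eq:minent}, this gives
\begin{equation*}
\log\frac{m(B_R(x))}{\max_{B_R(x)}m}\leq\Ent(\sigma)\leq N+N\log\left(1+\frac RN\right),
\end{equation*}
which is \eqref{eq:stationary}.
In the Eulerian case we take $p=1/D$ and $\Lambda=-1$, and let $m$ be the out-degree.
Since $1\leq m\leq D$, we obtain \eqref{eq:euler}.
\end{proof}

\begin{rem}
By Example \ref{ex:lattice}, the exponent $2D$ in \eqref{eq:euler} cannot be lowered below $D$.
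We do not know its optimal value.
\end{rem}

\subsection{Volume comparisons for the counting measure}
A vertex of large defect is the source of a transition that goes far down.
When the columns of $Q$ have few non-zero entries, there cannot be too many such vertices.

\begin{proof}[Proof of Theorem \ref{thm:subexp}]
For $k>0$ we set $G:=\{y\in B_R(x)\mid\LL\rho(y)\leq k\}$.
We use Theorem \ref{thm:counting} with $K=0$ and $t=1/(R+1)$.
On $G$ we have $\delta\leq k-\Lambda$ and $(1-t)^{\rho}\geq1/e$.
Therefore
\begin{equation*}
|G|\leq e\,(R+1)^{N+k/p}.
\end{equation*}

If $y\in B_R(x)\setminus G$, then there is a vertex $z$ with $Q(y,z)>0$ and $\rho(z)<\rho(y)-k$.
This vertex lies in $B_R(x)$ again.
Since $\rho\geq0$, every vertex of $B_R(x)$ is led into $G$ by at most $\lfloor R/k\rfloor$ such transitions.
Each transition can be traced back in at most $D$ ways, so
$|B_R(x)|\leq(D+1)^{R/k}|G|$.
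Thus
\begin{equation*}
\log|B_R(x)|\leq\frac Rk\log(D+1)+\frac kp\log(R+1)+N\log(R+1)+1.
\end{equation*}
The choice $k=\sqrt{pR\log(D+1)/\log(R+1)}$ gives \eqref{eq:subexp}.
\end{proof}

\begin{rem}
A similar phenomenon is known in Riemannian geometry.
Munteanu-Sesum \cite{MuS} have shown that steady gradient Ricci solitons, whose natural diffusion has non-negative curvature and bounded drift, have volume growth at most $e^{a\sqrt R}$.
\end{rem}

For nearest neighbor kernels, only one local configuration can obstruct polynomial growth.
We call $(y,z,w)$ a \textit{transitive triangle} if $y\to z$, $z\to w$ and $y\to w$.

\begin{thm}\label{thm:triangle}
Let $Q$ be a nearest neighbor kernel with $\kappa\geq0$.
For $\theta\geq1$ we assume $d(w,z)\leq\theta$ for every transitive triangle $(y,z,w)$.
Then for $N:=(1+\theta)/p$ and every integer $R\geq1$,
\begin{equation*}
|B_R(x)|\leq e^N\left(1+\frac RN\right)^N.
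\end{equation*}
\end{thm}
\begin{proof}
We set $\Psi(v,S):=1+\LL^\theta f_S(v)$.
Since $Q$ is a nearest neighbor kernel and $f_S$ is $1$-Lipschitz, we have $0\leq\Psi\leq1+\theta$.
This gives the condition (1) of Lemma \ref{lem:splitting}, and Lemma \ref{lem:trunc} gives (2).
For $v\in I(S)$,
\begin{equation*}
f_S(v)-f_S(u)=\rho(v)-\rho(u)+1-\mathbf{1}_{I(S)}(u).
\end{equation*}
This number does not decrease when $S$ is replaced with a subset $S'$ such that $v\in I(S')$.
If $v\to u$ is radial and $u\in I(S)\setminus I(S')$, then it increases from $-1$ to $0$.
Hence (3) and (4) hold.
Lemma \ref{lem:splitting} yields $|B_R(x)|\leq(1-t)^{-R}t^{-N}$, and we choose $t=N/(N+R)$.
\end{proof}

Theorem \ref{thm:triangle} needs no bound on in-degrees.
With $\theta=1$ it applies to all bipartite directed graphs.
It also applies to weakly reversible chains, for which it recovers the polynomial growth of \cite{DLZ} with a slightly larger exponent.

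\section{Intermediate growth}\label{sec:intermediate}
This section contains the proof of Theorem \ref{thm:example}.
The graph is a tree of funnels.
The $l$-th funnel widens from one vertex to $l+1$ vertices over a length of order $l\log l$.
It then splits into $l+1$ separate strands, each of which opens into a copy of the next funnel.
The widening costs no curvature, while the splitting makes the curvature negative by a bounded amount.
We compensate for this by long jumps toward the root, which shorten every funnel by two levels and halve its width.

\subsection{Construction of the graph}
We set $J_0:=0$ and, for $l\geq1$ and integers $j\geq0$,
\begin{equation*}
J_l:=J_{l-1}+\lceil 2l\log_2l\rceil+2l+2,\quad
n_l(j):=\left\lfloor l\cdot2^{-(J_l-j)_+/(2l)}\right\rfloor,
\end{equation*}
where $(\cdot)_+$ is the positive part.
On $[0,\infty)$ the derivative of $s\mapsto l\cdot2^{-s/(2l)}$ lies in $[-1,0]$.
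Hence $n_l(j+1)-n_l(j)\in\{0,1\}$.
We also have
\begin{equation}\label{eq:width}
n_l(j)=0\quad\text{for } j\leq J_{l-1}+2l+1,\qquad n_l(j)=l\quad\text{for } j\geq J_l.
\end{equation}

Let $V$ be the set of integer sequences $v=(j;i_1,i_2,\dots)$ with $j\geq0$ and $0\leq i_l\leq n_l(j)$ for all $l$.
We call $j$ the \textit{level} of $v$, and denote by $o$ the unique vertex of level $0$.
We say that $v$ and $v'=(j';i'_1,i'_2,\dots)$ are \textit{close} if
\begin{equation*}
|j-j'|\leq1,\quad |i_l-i'_l|\leq1 \text{ for all } l,\quad i_l=i'_l \text{ whenever } \max\{j,j'\}>J_l.
\end{equation*}
We join distinct close vertices by an undirected edge.
By \eqref{eq:width}, two close vertices can differ only in the level and in the coordinate $l$ determined by $J_{l-1}<\max\{j,j'\}\leq J_l$.
Thus the degree is at most $8$.

\begin{lem}\label{lem:growth}
The graph is connected, and there is $c>0$ such that $\log|B_R(o)|\geq c\sqrt{R\log R}$ for all $R\geq2$.
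\end{lem}
\begin{proof}
A vertex of level $j\geq1$ is close to the vertex of level $j-1$ with coordinates $\min\{i_l,n_l(j-1)\}$.
Hence the graph is connected, and $\rho_o$ is equal to the level.
By \eqref{eq:width}, there are $(k+1)!$ vertices of level $J_k$.
For $k\geq2$ we have $J_{k+1}\leq Ck^2\log k$ with an absolute constant $C$.
Thus for $J_k\leq R<J_{k+1}$, the number $\sqrt{R\log R}$ is at most a constant multiple of $k\log k$, while $\log|B_R(o)|\geq\log(k+1)!$.
The finitely many smaller integer radii are covered by decreasing $c$.
\end{proof}

We call an edge \textit{critical} if one of its endpoints has level $J_l$ for some $l\geq1$.

\subsection{Local moves}
For $a,b\in\{-1,0,1\}$ we define $\varphi_{a,b}(v):=(j^+;i^+_1,i^+_2,\dots)$ by $j^+:=(j+b)_+$ and
\begin{equation*}
i^+_l:=\begin{cases}
\min\{(i_l+a)_+,\,n_l(j^+)\}&\text{if }\max\{j,j^+\}\leq J_l,\\
i_l&\text{otherwise}.
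\end{cases}
\end{equation*}
In the second case $n_l(j^+)=l$, so $\varphi_{a,b}(v)$ is a vertex.

\begin{lem}\label{lem:local}
The following hold:
\begin{enumerate}
\item the vertices $\varphi_{a,b}(v)$ are exactly those close to $v$;
\item for every edge $\{v,v'\}$, the distance $d(\varphi_{a,b}(v),\varphi_{a,b}(v'))$ is at most $3$, and it is at most $1$ if the edge is not critical.
\end{enumerate}
\end{lem}
\begin{proof}
Since $i_l\leq n_l(j^+)+1$, we have $|i_l^+-i_l|\leq1$.
Hence $\varphi_{a,b}(v)$ is close to $v$.
Conversely, a neighbor $v'$ of $v$ is obtained with $b=j'-j$ and $a=i'_l-i_l$, where $J_{l-1}<\max\{j,j'\}\leq J_l$.
Indeed, the earlier coordinates do not move, and the later ones vanish by \eqref{eq:width}.
Also, $\varphi_{0,0}(v)=v$.
This proves (1), and the bound $3$ follows from the triangle inequality.

Let the edge be non-critical.
The levels of the two images differ by at most $1$.
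For each $l$, either $j,j'<J_l$ or $j,j'>J_l$.
In the first case, both images have level at most $J_l$, and their $l$-th coordinates are given by the first formula.
They differ by at most $1$, because so do $i_l,i'_l$ and the two values of $n_l$.
In the second case $i_l=i'_l$, and this coordinate does not move.
Hence the images are close.
\end{proof}

\subsection{Long jumps}
We define $\alpha:\mathbb{Z}_{\geq0}\to\mathbb{Z}_{\geq0}$ by $\alpha(0):=0$ and
\begin{equation*}
\alpha(j)-\alpha(j-1):=\begin{cases}
0&\text{if } j\in\{J_l,J_l+1\}\text{ for some } l\geq1,\\
1&\text{otherwise}.
\end{cases}
\end{equation*}
This map is at most $3$-to-$1$, and
\begin{equation}\label{eq:alpha}
\alpha(J_l-1)=\alpha(J_l)=\alpha(J_l+1)=J_l-2l+1,\quad\alpha(J_l+2l)=J_l.
\end{equation}
For $\eta\in\{0,1\}$ and integers $0\leq i\leq l$, $k\geq0$, we set
\begin{equation*}
g_{l,\eta}(i,k):=\min\left\{n_l(k),\ \max\left\{\left\lfloor\frac{i+\eta}{2}\right\rfloor,\ i-(J_l-k)_+\right\}\right\}.
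\end{equation*}
We define $\psi_\eta:V\to V$ by
\begin{equation*}
\psi_\eta(v):=(\alpha(j);\,g_{1,\eta}(i_1,\alpha(j)),\,g_{2,\eta}(i_2,\alpha(j)),\dots).
\end{equation*}
If $j\leq J_l+1$, then $J_l-\alpha(j)\geq2l-1\geq i$ by \eqref{eq:alpha}.
Hence
\begin{align}
g_{l,\eta}(i,\alpha(j))&=\min\left\{n_l(\alpha(j)),\left\lfloor\frac{i+\eta}{2}\right\rfloor\right\}&&\text{for } j\leq J_l+1,\label{eq:half}\\
g_{l,\eta}(i,k)&=i&&\text{for } k\geq J_l.\label{eq:identity}
\end{align}

\begin{lem}\label{lem:jump}
Let $\{v,v'\}$ be an edge.
Then $d(\psi_\eta(v),\psi_\eta(v'))\leq1$ for $\eta=0,1$.
If the edge is critical, then $\psi_\eta(v)=\psi_\eta(v')$ for at least one $\eta$.
\end{lem}
\begin{proof}
We have $|\alpha(j)-\alpha(j')|\leq1$.
We fix $l$.
If $\max\{j,j'\}\leq J_l$, then both images have level at most $J_l$, and their $l$-th coordinates differ by at most $1$ by \eqref{eq:half}.
Otherwise $i_l=i'_l$.
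Since $g_{l,\eta}(i,k)$ changes by at most $1$ when $k$ does, the $l$-th coordinates of the images differ by at most $1$.
If one image has level greater than $J_l$, then both have level at least $J_l$, and these coordinates agree by \eqref{eq:identity}.
Thus the images are close.

Suppose that $j$ or $j'$ equals $J_l$.
Then $\alpha(j)=\alpha(j')$ by \eqref{eq:alpha}.
The coordinates of $v$ and $v'$ before the $l$-th agree by closeness, and those after it vanish by \eqref{eq:width}.
We choose $\eta$ so that $\min\{i_l,i'_l\}+\eta$ is even.
Then \eqref{eq:half} shows that the $l$-th coordinates of the images agree too.
\end{proof}

\begin{lem}\label{lem:fiber}
Each map $\psi_\eta$ is at most $12$-to-$1$.
\end{lem}
\begin{proof}
It is enough to show that $\psi_\eta$ is at most $4$-to-$1$ on the vertices of a fixed level $j$.
We put $k:=\alpha(j)$.
The map $i\mapsto g_{l,\eta}(i,k)$ is injective on $\{0,\dots,n_l(j)\}$ if $n_l(j)=0$ or $k\geq J_l$.
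In the remaining case, \eqref{eq:width} and \eqref{eq:alpha} imply
\begin{equation*}
J_{l-1}+2l+2\leq j\leq J_l+2l-1.
\end{equation*}
These ranges are disjoint for different $l$, so at most one $l$ remains.

For this $l$ we have $j<J_{l+1}$, and hence $j-k\leq2l$.
We set $s:=J_l-k>0$ and $r:=l\cdot2^{-s/(2l)}$, so that $n:=n_l(k)=\lfloor r\rfloor$.
From $(J_l-j)_+\geq s-2l$ we get $n_l(j)\leq2r$, and so $n_l(j)\leq2n+1$.
We also have $l-s\leq r$, and so $l-s\leq n$.
Therefore the function
\begin{equation*}
F(i):=\max\left\{\left\lfloor\frac{i+\eta}{2}\right\rfloor,\ i-s\right\}
\end{equation*}
is at most $n+1$ on $\{0,\dots,n_l(j)\}$.
It is non-decreasing and satisfies $F(i+2)\geq F(i)+1$, so it is at most $2$-to-$1$.
It follows that $g_{l,\eta}(\cdot,k)=\min\{n,F\}$ is at most $4$-to-$1$.
\end{proof}

We now combine the two kinds of moves.

\begin{proof}[Proof of Theorem \ref{thm:example}]
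Let the walk move from $v$ to each of the nine vertices $\varphi_{a,b}(v)$ with probability $1/45$, and to each of $\psi_0(v),\psi_1(v)$ with probability $18/45$.
Probabilities are added when targets coincide.
By Lemma \ref{lem:local}, the resulting kernel $Q$ is $(1/45)$-admissible.

We estimate $W(Q(v,\cdot),Q(v',\cdot))$ by \eqref{eq:maps} and Lemmas \ref{lem:local}, \ref{lem:jump}.
For a non-critical edge, every one of the eleven maps contributes a distance at most $1$.
For a critical edge, the total is at most
\begin{equation*}
9\cdot\frac1{45}\cdot3+\frac{18}{45}\cdot1+\frac{18}{45}\cdot0=1.
\end{equation*}
This proves (1).
Every row of $Q$ has at most $11$ non-zero entries.
By Lemmas \ref{lem:local} and \ref{lem:fiber}, every column has at most $9+2\cdot12=33$.
Since $\psi_\eta(o)=o$, we have $\HH_o\geq-1$.
This proves (2), and (3) is Lemma \ref{lem:growth}.
\end{proof}

\section{Chung Laplacian}\label{sec:chung}
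In this last section, $(V,\mu)$ is a finite, strongly connected, weighted directed graph with at least two vertices.
We assume that $P$ is $p$-admissible, and $\kappa$ refers to $Q=P$.
The curvature in \cite{OSY} is built from $\mathcal{P}$ in order to control the Chung Laplacian.
We show that the curvature of $P$ also gives information on this operator and on the undirected graph that carries it.

\subsection{Cheeger constants}
For $\Omega\subset V$, the stationarity shows that the flow out of $\Omega$ equals the flow into it.
Hence its \textit{boundary measure} satisfies
\begin{equation*}
\mm(\partial\Omega):=\sum_{y\in\Omega}\sum_{z\notin\Omega}\mm_{yz}=\sum_{y\in\Omega}\sum_{z\notin\Omega}\mm(y)P(y,z).
\end{equation*}
The \textit{Cheeger constant} is
\begin{equation*}
\II:=\min_{0<\mm(\Omega)\leq1/2}\frac{\mm(\partial\Omega)}{\mm(\Omega)}\in(0,1].
\end{equation*}
The Rayleigh quotient of $\mathbf{1}_\Omega-\mm(\Omega)$ for the Chung Laplacian is $\mm(\partial\Omega)/(\mm(\Omega)(1-\mm(\Omega)))$.
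Thus $\lambda_1\leq2\II$.

The following estimate does not involve the curvature:

\begin{lem}\label{lem:cheeger}
For every $x\in V$ we have $\II\int\rho_x\,d\mm\leq-\log_2\mm(x)$.
\end{lem}
\begin{proof}
We set $a_R:=\mm(B_R(x))$.
All the flow out of $B_R(x)$ arrives in $B_{R+1}(x)\setminus B_R(x)$.
By the stationarity,
\begin{equation*}
a_{R+1}-a_R\geq\mm(\partial B_R(x))\geq\II\,a_R(1-a_R).
\end{equation*}
Since $1+s\geq2^s$ on $[0,1]$, we get $a_{R+1}/a_R\geq2^{\II(1-a_R)}$.
We multiply over $R\geq0$, and use $a_0=\mm(x)$ and $\sum_{R\geq0}(1-a_R)=\int\rho_x\,d\mm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
If $h<2$, then $7(1+h)e^{-h}>1\geq\II$.
We assume $h\geq2$.
Let $x$ be a vertex at which $\mm$ is maximal, and set $r:=\int\rho_x\,d\mm$.
By Lemma \ref{lem:cheeger} and \eqref{eq:minent},
\begin{equation*}
\II\,r\log2\leq\Ent(\mm)=\frac{2h}{p}.
\end{equation*}
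On the other hand, Corollary \ref{cor:perron} gives
\begin{equation*}
\frac{pr}{2}\geq e^{h-1}-1\geq(1-e^{-1})\,e^{h-1}.
\end{equation*}
Therefore
\begin{equation*}
\II\leq\frac{e}{(1-e^{-1})\log2}\,he^{-h}\leq7he^{-h}.\qedhere
\end{equation*}
\end{proof}

\begin{rem}
The directed cycle of even length $n\geq4$ has $p=1$, $h=(\log n)/2$ and $\II=2/n=2e^{-2h}$.
For an Eulerian graph with $n$ vertices and maximal out-degree $D$, we have $\Ent(\mm)\geq\log(n/D)$.
Theorem \ref{thm:spectral} then bounds $\II$ and $\lambda_1$ by a constant multiple of $n^{-1/(2D)}\log n$.
\end{rem}

\subsection{Underlying undirected graphs}
Let $U_R(x)$ denote the ball of radius $R$ for the distance in which edges may be crossed in both directions.
It contains $B_R(x)$, and may be much larger.
To estimate it, we pass to the lazy kernel $\widehat P:=(I+P)/2$.

\begin{lem}\label{lem:lazy}
If $\kappa\geq0$, then $W(\widehat P(y,\cdot),\widehat P(z,\cdot))\leq1$ for every edge $y\to z$.
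\end{lem}
\begin{proof}
Let $f$ be $1$-Lipschitz.
We set $s:=1-f(z)+f(y)\geq0$ and
\begin{equation*}
g:=\max\{f,\ f(z)+s-d(\cdot,z)\}.
\end{equation*}
Then $g$ is $1$-Lipschitz, and $f\leq g\leq f+s$.
Moreover, $g(y)=f(y)$ and $g(z)=f(z)+s=g(y)+1$.
It follows that $\widehat Pf(z)\leq\widehat Pg(z)-s/2$ and $\widehat Pf(y)\geq\widehat Pg(y)-s/2$.
Lemma \ref{lem:test} gives $\widehat Pg(z)-\widehat Pg(y)\leq1$.
Hence $\widehat Pf(z)-\widehat Pf(y)\leq1$, and we conclude by duality.
\end{proof}

We use the following theorem of M\"unch-Salez (see Theorem 4 in the arXiv version of \cite{MS}).
Let $M$ be an irreducible kernel on a finite set with $M(y,y)\geq1/2$ for all $y$, and let $M_{\min}$ be its least non-zero entry.
Suppose that $W(M(y,\cdot),M(z,\cdot))\leq1$ for all edges of its transition graph, with respect to the directed distance.
Then for every such edge and every integer $T\geq0$, the total variation distance between $M^T(y,\cdot)$ and $M^T(z,\cdot)$ is at most $\sqrt{10/((T+1)M_{\min})}$.

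\begin{thm}\label{thm:undirected}
If $\kappa\geq0$, then for every $x\in V$ and every integer $R\geq1$,
\begin{equation*}
\mm(U_R(x))\leq2\,e^{2/p}\,(1+40R^2)^{2/p}\max_{y\in V}\mm(y).
\end{equation*}
In particular, if the simple random walk on a finite, strongly connected Eulerian graph with out-degrees at most $D$ satisfies $\kappa\geq0$, then
$|U_R(x)|\leq2D\,e^{2D}(1+40R^2)^{2D}$.
\end{thm}
\begin{proof}
We set $T:=\lfloor80R^2/p\rfloor$.
By Lemma \ref{lem:lazy}, the above theorem applies to $\widehat P$, whose least non-zero entry is at least $p/2$.
The total variation distance is symmetric.
Hence for $y\in U_R(x)$, its value between $\widehat P^T(x,\cdot)$ and $\widehat P^T(y,\cdot)$ is at most
\begin{equation*}
R\sqrt{\frac{20}{(T+1)p}}\leq\frac12.
\end{equation*}
Since $\widehat P^T(x,\cdot)$ is supported in $B_T(x)$, the measure $\widehat P^T(y,\cdot)$ gives mass at least $1/2$ to this ball.
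The stationarity now yields $\mm(B_T(x))\geq\mm(U_R(x))/2$.
We conclude by Theorem \ref{thm:stationary} with $N=2/p$ and $T/N\leq40R^2$.
In the Eulerian case we take $p=1/D$, and use that $\mm$ is proportional to the out-degree.
\end{proof}

\end{document}
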